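# Stable laws of index greater than two: the central limit problem under mean uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sums of i.i.d. random variables under sublinear expectation without assuming that the mean is certain. For bounded summands and diverging normalizations, the worst-case distribution function has exactly three families of nondegenerate limits: two-piece normal laws, laws on the half-line with density proportional to $\exp(-x^p)$ for $1<p<2$, and the exponential law. Their domains of attraction are characterized by regular variation of a single function. The second family comes from strictly $\alpha$-stable random variables with $\alpha=p/(p-1)>2$. For unbounded summands, we represent every limit of index $\alpha>1$ by a possibly unbounded set of Lévy triplets and give a necessary and sufficient condition for convergence when $1<\alpha<\infty$.

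## 1. Introduction

This paper determines the limit laws of i.i.d. sums under sublinear expectation when the mean of a summand is uncertain. For bounded summands we find all the limits and all their domains of attraction. The limits include strictly $\alpha$-stable laws for every $\alpha>2$.

Under a sublinear expectation $\mathcal E$, an i.i.d. sum $S_n=Y_1+\dots+Y_n$ can be pictured as a walk whose steps are drawn from a set $\mathcal P$ of laws by a controller who sees the past. Peng's central limit theorem [18] and the $\alpha$-stable limit theorem of Bayraktar and Munk [2], which covers $1<\alpha<2$, both assume
$$\mathcal E[Y_1]=\mathcal E[-Y_1]=0. \tag{1.1}$$
That is, every law in $\mathcal P$ has the same mean. These theorems have since been unified in several dimensions [11], extended to $\alpha\le1$ [12], and given rates [13, 21]. In all of this work, a sum that is divided by $o(n)$ carries no mean uncertainty. Zhang [23] showed that a truncated form of (1.1) is necessary for $S_n/\sqrt n$ to have a tight limit. Yet (1.1) fails for the usual neighbourhoods of a reference law, such as contamination or Wasserstein balls.

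When (1.1) fails, subtract a constant so that the largest mean is zero, and let $H_n(x)$ be the largest probability of $\{S_n>x\}$ that the controller can achieve. By the law of large numbers, $H_n$ falls from $1$ to $0$ within distance $o(n)$ of the origin. The problem is to find the width and shape of this fall. The earlier results known to us are on the scale $\sqrt n$. Some recentre each step by a mean that depends on the past [4, 8]. Others treat particular models, such as belief functions [7], one-sided betting games [20, Section 6.3] and channel coding with feedback [22].

Bayraktar and Munk distinguish theorems that identify the possible limits from theorems that describe domains of attraction. We prove both kinds. For bounded summands, everything is decided by the behaviour at $0$ of
$$K(\lambda)=\lambda\,\mathcal E\big[Y_1+\tfrac12\lambda Y_1^2\big]. \tag{1.2}$$
Theorem 3.1 shows that a nondegenerate limit exists on a diverging scale if and only if $K$ varies regularly at $0+$ with an index $\alpha\in[2,\infty]$. Up to scale, the limit is

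1. a two-piece normal law, if $\alpha=2$;
2. the law with density proportional to $\exp(-x^{\alpha/(\alpha-1)})$ on $(0,\infty)$, if $2<\alpha<\infty$;
3. the exponential law, if $\alpha=\infty$.

The first and third laws are known as value functions in diffusion control and gambling [15, 6, 19]. To our knowledge the second family, the completeness of the list and the domains of attraction are new. One consequence can be stated in classical terms. Among all martingales $M$ with $M_0=0$ and $|\Delta M_i|\le1$, for $x\ge0$,
$$\sup_M\,\mathbb P\Big(M_n-\sum_{i\le n}(\Delta M_i)^4>xn^{1/3}\Big)\longrightarrow\frac{\int_x^\infty e^{-8(z/3)^{3/2}}dz}{\int_0^\infty e^{-8(z/3)^{3/2}}dz}. \tag{1.3}$$
Here $\alpha=3$. Indices above $2$ can occur because the limits are not tight: the controller can always move mass to the left.

Theorems 3.2 and 3.3 treat unbounded summands. Every limit of index $\alpha>1$ is stable and has a Lévy–Khintchine representation, and for $1<\alpha<\infty$ we characterize its domain of attraction. In particular, the limit theorem of [2] survives the removal of (1.1) (Example 4.3). We do not treat the boundary index $\alpha=1$, and for $\alpha=\infty$ we characterize the domain of attraction only among bounded summands.

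For bounded summands, the proof compares the rescaled recursion with an explicit self-similar solution of a degenerate equation. The converse reads $K$ off the tail of the limit through large deviation bounds. For unbounded summands, the limiting set of triplets is unbounded, which puts it outside the theory of [16, 5, 14], and we have no interior regularity estimate like the one in [2]. We use Nisio's envelope [17], Krylov's device of mollifying supersolutions [13], and a comparison argument in the spirit of Barles and Souganidis [1]. The additional step is to control triplets that escape to infinity, by a concave change of the unknown. Convergence of generators appears as a sufficient condition in [11, 12, 3].

Section 2 gives background. Section 3 states and proves the main results, and Section 4 contains examples. Appendix A collects facts about Lévy triplets, and Appendix B proves our comparison result, Proposition 2.5.

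## 2. Background

We use the terminology of [18]. Throughout, $(Y_i)$ is i.i.d. under $\mathcal E$, $Y=Y_1$, and $\mathcal E[(|Y|-R)^+]\to0$ as $R\to\infty$. There is then a convex, weakly compact, uniformly integrable set $\mathcal P$ of laws on $\mathbb R$ with
$$\mathcal E[\varphi(Y)]=\sup_{P\in\mathcal P}\int\varphi\,dP$$
for Lipschitz $\varphi$. We use the same formula for other $\varphi$. We normalize so that $\mathcal E[Y]=0$, and write $\underline m=-\mathcal E[-Y]\le0$ for the smallest mean.

**Lemma 2.1** (Peng's law of large numbers [18]). *For bounded Lipschitz $\varphi$, we have $\mathcal E[\varphi(S_n/n)]\to\max_{\underline m\le y\le0}\varphi(y)$.*

Let $\mathcal M$ be the set of bounded nondecreasing Lipschitz functions on $\mathbb R$, extended to $\pm\infty$ by their limits. Put
$$H_k(x)=\sup\{\mathcal E[\psi(S_k)]:\psi\in\mathcal M,\ \psi\le\mathbf 1_{(x,\infty)}\}.$$
By dynamic programming, this is the supremum of $\mathbb P(S_k>x)$ over all processes whose steps have conditional laws in $\mathcal P$. It is the tail of an ordinary probability law, which we call $\nu_k$.

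Given $b_n\to\infty$, define
$$T_n\varphi(x)=\sup_{P\in\mathcal P}\int\varphi(x+y/b_n)\,P(dy).$$
This operator is monotone and sublinear, and it commutes with translations and with addition of constants. Hence it is a contraction in the supremum norm. By independence,
$$\mathcal E[\psi(x+S_k/b_n)]=T_n^k\psi(x),\qquad H_k(-b_nx)=T_n^k\mathbf 1_{(0,\infty)}(x). \tag{2.1}$$
We call $b_n$ *regularly varying with index* $\gamma$ if $b_k/b_n\to t^\gamma$ whenever $k/n\to t\in(0,\infty)$.

**Definition 2.2.** An *edge law* is a monotone, constant-preserving, subadditive and positively homogeneous functional $\mathcal N$ on $\mathcal M$. Its tail is $H(x)=\sup\{\mathcal N[\psi]:\psi\le\mathbf 1_{(x,\infty)}\}$. It is *proper* if $1-H$ is a distribution function, and *nondegenerate* if that distribution is not a point mass. We write $Z_n\Rightarrow\mathcal N$ if $\mathcal E[\psi(Z_n)]\to\mathcal N[\psi]$ for all $\psi\in\mathcal M$.

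If $Z_n=(S_n-a_n)/b_n\Rightarrow\mathcal N$, then $H_n(a_n+b_nx)\to H(x)$ at continuity points. If $\mathcal N$ is proper, then $\mathcal E[\psi(x+Z_n)]\to\mathcal N[\psi(x+\cdot)]$ uniformly in $x$, because both sides are monotone with the same limits at $\pm\infty$.

**Definition 2.3.** Let $\alpha\in(0,\infty]$. An edge law is *$\alpha$-stable* if the operators $Q_t\psi(x)=\mathcal N[\psi(x+t^{1/\alpha}\,\cdot)]$ satisfy $Q_sQ_t=Q_{s+t}$ for all $s,t>0$.

An edge law extends to all bounded Lipschitz functions by
$$\mathcal N[\psi]=\mathcal N[\hat\psi],\qquad\hat\psi(x)=\sup_{y\le x}\psi(y). \tag{2.2}$$
The extension is the distribution of a random variable $X$, of which only bounded functions need be integrable, as in [12]. For finite $\alpha$, Definition 2.3 says that $aX+bX'\sim(a^\alpha+b^\alpha)^{1/\alpha}X$ for $a,b>0$ and an independent copy $X'$. This is the identity that defines strict stability in [2].

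We next introduce triplets. Let $h(y)=\max(-1,\min(y,1))$. We encode a triplet as $\theta=(\beta,\eta)$, where $\beta\in\mathbb R$ and $\eta$ is a finite measure on $[-\infty,\infty]$. Its generator is
$$L_\theta\varphi(x)=\beta\varphi'(x)+\int\frac{\varphi(x+y)-\varphi(x)-h(y)\varphi'(x)}{h(y)^2}\,\eta(dy),$$
where the integrand equals $\varphi''(x)/2$ at $y=0$. In the weak topology, $|\theta|=|\beta|+\eta([-\infty,\infty])$ is continuous and has compact sublevel sets. If $\eta$ does not charge $+\infty$, then $L_\theta$ generates a Lévy process $\xi^\theta$ that is sent to $-\infty$ at rate $\eta(\{-\infty\})$. We write $\Pi_t^\theta\psi(x)=\mathbb E\,\psi(x+\xi_t^\theta)$.

For a set $\Theta$ of such triplets and $\psi\in\mathcal M$, the *Nisio envelope* is
$$N_t^\Theta\psi=\sup J_{t_1}\cdots J_{t_j}\psi,\qquad J_s\psi=\max_{\theta\in\Theta'}\Pi_s^\theta\psi,$$
where the supremum is over finite sets $\Theta'\subset\Theta$ and partitions $t=t_1+\dots+t_j$.

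Let $\mathcal D$ consist of the bounded smooth functions $\varphi$ with bounded derivatives of all orders and $\varphi'>0$ everywhere. Each $P\in\mathcal P$ determines a triplet whose generator is $n\int(\varphi(x+y/b_n)-\varphi(x))P(dy)$. These triplets form a convex set $\Theta_n$, and
$$n(T_n\varphi-\varphi)=\sup_{\theta\in\Theta_n}L_\theta\varphi,\qquad\sup_{\theta\in\Theta_n}|\theta|\le2n\,\mathcal E[|Y|]/b_n=o(n). \tag{2.3}$$

Along a given sequence of indices $n$, we consider sequences $\theta_n\in\Theta_n$ and define three sets:

- $\Theta^-$ is the set of their limits;
- $\Theta^+$ is the set of their cluster points;
- $\Theta^\infty$ is the set of limits of $\theta_n/|\theta_n|$ along subsequences on which $|\theta_n|\to\infty$.

Call a subsequence *settled* if $\Theta^-=\Theta^+$ along it. By compactness of Kuratowski convergence on a second countable space, every subsequence contains a settled one.

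**Definition 2.4.** A set $\Theta$ of triplets is *admissible* if it is nonempty, no member charges $+\infty$, and $\sup_{s\le t}N_s^\Theta\psi(x)\to\inf\psi$ as $x\to-\infty$, for all $t>0$ and $\psi\in\mathcal M$. It is *dominating* if every $\varphi\in\mathcal D$ with $g:=\sup_{\theta\in\Theta}L_\theta\varphi(0)<\infty$ satisfies $L_\theta\varphi(0)\le g$ on $\Theta^+$ and $L_\rho\varphi(0)\le0$ for $\rho\in\Theta^\infty$.

The following result takes the place of a regularity estimate. Its hypothesis is tightness from above:
$$\lim_{R\to\infty}\limsup_n\max_{k\le tn}H_k(Rb_n)=0\quad\text{for every }t>0. \tag{2.4}$$

**Proposition 2.5.** *Assume (2.4) along a sequence of indices, and let $\psi\in\mathcal M$.*

*(i) Let $k_n\to\infty$, $k_n=O(n)$, $\theta_n\in\Theta_n$ and $(k_n/n)\theta_n\to\theta$. Then $\theta$ does not charge $+\infty$, and $T_n^{k_n}\psi\ge\Pi_1^\theta\psi-o(1)$ uniformly on $\mathbb R$.*

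*(ii) Every nonempty $\Theta\subset\Theta^-$ is admissible, and $N_t^\Theta\psi\le\liminf T_n^{\lfloor nt\rfloor}\psi$.*

*(iii) Let $v$ be smooth and bounded on $[0,s]\times\mathbb R$, with bounded derivatives and $\partial_xv>0$. Suppose that $\partial_tv\ge L_\theta v$ for $\theta\in\Theta^+$ and $L_\rho v\le0$ for $\rho\in\Theta^\infty$. If $v(0,\cdot)\ge\psi$ and $v(t,\pm\infty)\ge\psi(\pm\infty)$ for all $t$, then $\limsup T_n^{\lfloor ns\rfloor}\psi\le v(s,\cdot)$.*

*(iv) Let $\Theta$ be admissible and dominating. There is a function $\omega$ with $\omega(0+)=0$ such that*
$$\limsup T_n^{\lfloor ns\rfloor}\psi\le N_t^\Theta\psi+\omega(t-s),\qquad0<s<t.$$
*If the indices run through all integers and $b_n$ varies regularly, then $\limsup\mathcal E[\psi(S_n/b_n)]\le N_1^\Theta\psi(0)$.*

*(v) Suppose that $L_\rho\varphi(0)\le0$ for all $\rho\in\Theta^\infty$ and $\varphi\in\mathcal D$. If $\varphi\in\mathcal D$, $x_n\to0$, $\theta_n\in\Theta_n$ and $L_{\theta_n}\varphi(x_n)$ is bounded below, then $|\theta_n|$ is bounded.*

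The proof is in Appendix B.

## 3. Main results

We interpret $c^\infty$ as $0$, $1$ or $\infty$ according as $c<1$, $c=1$ or $c>1$, and write $\lambda_\pm=\max(\pm\lambda,0)$.

**Theorem 3.1.** *Let $Y$ be bounded and define $K$ by (1.2). The following are equivalent.*

*(i) For some $a_n\in\mathbb R$ and $b_n\to\infty$, the functions $1-H_n(a_n+b_nx)$ converge weakly to a nondegenerate distribution function.*

*(ii) $K>0$ on $(0,\infty)$, and there is $\alpha\in[2,\infty]$ such that $K(c\lambda)/K(\lambda)\to c^\alpha$ as $\lambda\downarrow0$, for every $c>0$.*

*In that case, define $b_n$ by $K(1/b_n)=1/n$. Then*
$$\kappa(\lambda):=\lim_n nK(\lambda/b_n)=\begin{cases}\lambda_+^2+\tau^2\lambda_-^2\ \text{ for some }\tau\in[0,1],&\alpha=2,\\ \lambda_+^\alpha,&\alpha>2.\end{cases} \tag{3.1}$$
*With $\kappa^*(x)=\sup_\lambda(\lambda x-\kappa(\lambda))$, we have, uniformly in $x$,*
$$H_n(b_nx)\longrightarrow H(x):=\frac{\int_x^\infty e^{-\kappa^*(z)}dz}{\int_{\mathbb R}e^{-\kappa^*(z)}dz}. \tag{3.2}$$
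*Moreover, $S_n/b_n\Rightarrow\mathcal N$, where $\mathcal N$ is an $\alpha$-stable edge law with tail $H$.*

For $2<\alpha<\infty$ and $p=\alpha/(\alpha-1)$, we have $\kappa^*(x)=\alpha^{1-p}x^p/p$ when $x\ge0$. For $\alpha=\infty$, we have $\kappa^*(x)=x$ there. In both cases $\kappa^*=\infty$ on $(-\infty,0)$. Example 4.1 shows that every $\alpha$ occurs.

The next two theorems do not assume that $Y$ is bounded.

**Theorem 3.2.** *Suppose that $b_n\to\infty$ and $(S_n-a_n)/b_n\Rightarrow\mathcal N$, where $\mathcal N$ is proper and nondegenerate. Then $b_n$ varies regularly with index $1/\alpha$ for some $\alpha\in[1,\infty]$.*

*If $\alpha>1$, then $a_n/b_n$ converges, so one may take $a_n=0$. With this choice, $\mathcal N$ is $\alpha$-stable and*
$$\mathcal N[\psi]=N_1^\Theta\psi(0),\qquad\psi\in\mathcal M,$$
*for an admissible set $\Theta$ that is invariant under the maps $(\xi_t)\mapsto(c^{-1/\alpha}\xi_{ct})$, $c>0$.*

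Conversely, every admissible invariant set defines an $\alpha$-stable edge law, by Lemma A.3.

**Theorem 3.3.** *Let $1<\alpha<\infty$, and let $b_n$ vary regularly with index $1/\alpha$. Then $S_n/b_n$ converges to a proper edge law $\mathcal N$ if and only if*

*(a) $\lim_{R\to\infty}\limsup_nH_n(Rb_n)=0$, and*

*(b) for every $\varphi\in\mathcal D$, the limit $G\varphi=\lim_n n\big(\mathcal E[\varphi(Y/b_n)]-\varphi(0)\big)$ exists and is finite.*

*The functional $G$ determines $\mathcal N$, and $G\varphi=\lim_{t\downarrow0}t^{-1}(Q_t\varphi(0)-\varphi(0))$. Condition (a) follows from (b) if*
$$\lim_{R\to\infty}\limsup_n\,n\sup_{P\in\mathcal P}P\big((Rb_n,\infty)\big)=0. \tag{3.3}$$

When the mean is uncertain, monotone test functions capture the whole limit.

**Corollary 3.4.** *In Theorem 3.2, let $\alpha>1$, $a_n=0$ and $\underline m<0$. Then $\mathcal E[\psi(S_n/b_n)]\to\mathcal N[\hat\psi]$ for every bounded Lipschitz $\psi$ with a limit at $-\infty$. If $Y$ is bounded below, this holds for every bounded Lipschitz $\psi$.*

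So the stable laws of index $\alpha>2$ are limits in distribution, in exactly the sense of [2], of sums of bounded i.i.d. variables.

Before the proofs, we relate Theorem 3.1 to the familiar cases. Put
$$F(\lambda)=\mathcal E\big[Y+\tfrac12\lambda Y^2\big],$$
so that $K(\lambda)=\lambda F(\lambda)$. The function $F$ is a maximum of nondecreasing affine functions over a compact set, and $F(0)=0$. Its right and left derivatives at $0$ are therefore $\overline\sigma^2/2$ and $\underline\sigma^2/2$, where $\overline\sigma^2$ and $\underline\sigma^2$ are the largest and smallest variances of the *mean-zero* laws in $\mathcal P$.

If $\overline\sigma>0$, then $\alpha=2$ and $\tau=\underline\sigma/\overline\sigma$. This covers the classical theorem and Peng's theorem. If $\underline\sigma=0$, then $\delta_0\in\mathcal P$, so $F=0$ on $(-\infty,0]$ and $T_n\varphi\ge\varphi$. The new laws arise when $\overline\sigma=0$, so that the controller must give up some mean in order to obtain variance.

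*Proof of Theorem 3.1.* Let $0<\lambda_1<\lambda<\lambda_2$. Since $Y$ is bounded, Taylor's formula gives, for large $b$,
$$1+K(\lambda_1/b)\le\mathcal E[e^{\lambda Y/b}]\le1+K(\lambda_2/b). \tag{3.4}$$
Iterating the upper bound yields
$$H_k(bx)\le\exp\big(kK(\lambda_2/b)-\lambda x\big). \tag{3.5}$$

We prove that (i) implies (ii) in Lemma 3.5 below. Assume (ii). Then $b_n$ varies regularly with index $1/\alpha$, and (3.1) follows from the remarks above. Taking $\lambda=1/2$ and $\lambda_2=1$ in (3.5) gives (2.4). Put $F_n(\lambda)=(n/b_n)F(\lambda/b_n)$.

*Case 1: $\alpha<\infty$.* The nondecreasing functions $F_n$ converge locally uniformly to $F_\infty(\lambda)=\kappa(\lambda)/\lambda$, where $F_\infty(0)=0$. Let $\varphi$ be $C^2$ near $x$ with $\varphi'(x)>0$. By Taylor's formula, $n(T_n\varphi-\varphi)(x)$ lies between the two numbers $\varphi'(x)F_n\big(\varphi''(x)/\varphi'(x)\pm o(1)\big)$. Hence
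$$n(T_n\varphi-\varphi)(x)\to\varphi'(x)\,F_\infty\big(\varphi''(x)/\varphi'(x)\big). \tag{3.6}$$
The convergence is uniform when $\varphi'$ stays bounded and bounded away from zero, and $\varphi''$ stays bounded with a common modulus of continuity.

Let $U(t,x)=H(z)$ with $z=-xt^{-1/\alpha}$. Let $\mathcal O=\mathbb R$ if $\underline\sigma>0$, and $\mathcal O=(-\infty,0)$ otherwise. For $x\in\mathcal O$, put $f=-H'(z)$ and $\ell=(\kappa^*)'(z)$. Then
$$\partial_xU=t^{-1/\alpha}f,\qquad\partial_{xx}U=t^{-2/\alpha}\ell f,\qquad\partial_tU=\frac{zf}{\alpha t}.$$
Since $\kappa$ is homogeneous of degree $\alpha$, we have $z=\kappa'(\ell)=\alpha F_\infty(\ell)$. Thus $U$ is a classical solution on $(0,\infty)\times\mathcal O$ of
$$\partial_tU=\partial_xU\,F_\infty(\partial_{xx}U/\partial_xU). \tag{3.7}$$

Fix $\delta,\varepsilon>0$, and let $e_k(x)=|T_n^kU(\delta,\cdot)(x)-U(\delta+k/n,x)|$. There is a compact interval $D\subset\mathcal O$ outside which $e_k\le\varepsilon$ for all $k\le n$ and large $n$. Indeed:

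- Far to the left, both terms are small, by (2.4).
- If $\underline\sigma>0$, both terms are close to $1$ far to the right. This follows from Chebyshev's inequality under a mean-zero law in $\mathcal P$, because $n/b_n^2$ is bounded.
- If $\underline\sigma=0$, both terms lie in $[U(\delta,-r),1]$ for $x>-r$, because $T_n\varphi\ge\varphi$. Also $U(\delta,-r)\to1$ as $r\downarrow0$.

On $D$, equations (3.6) and (3.7) and the contraction property give $e_{k+1}\le\|e_k\|_\infty+o(1/n)$, uniformly in $k<n$. Therefore $\|e_n\|_\infty\le\varepsilon+o(1)$. This proves that $T_n^nU(\delta,\cdot)\to U(1+\delta,\cdot)$ uniformly.

For each $\varepsilon>0$ and all small $\delta$,
$$U(\delta,x-\varepsilon)-\varepsilon\le\mathbf 1_{(0,\infty)}(x)\le U(\delta,x+\varepsilon)+\varepsilon.$$
Apply $T_n^n$ and let $n\to\infty$, $\delta\to0$ and $\varepsilon\to0$ in turn. This gives (3.2). The convergence is uniform because $H$ is continuous.

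Finally, (3.6) is condition (b) of Theorem 3.3, and (2.4) implies (a). So Theorems 3.3 and 3.2, whose proofs do not use the present theorem, give the last assertion.

*Case 2: $\alpha=\infty$.* Here $\delta_0\in\mathcal P$, so $H_n=1$ on $(-\infty,0)$. Using (3.5) with $\lambda<\lambda_2<1$ gives $\limsup H_n(b_nx)\le e^{-x}$ for $x\ge0$.

For the lower bound, fix $\lambda>1$ and $R>0$. Let $r_n=\|Y\|_\infty/b_n$ and
$$g_k(x)=e^{\lambda(x-r_n)}-e^{-\lambda R}-(1-k/n).$$
We claim that $T_n^k\mathbf 1_{(0,\infty)}\ge g_k$ on $(-\infty,r_n]$ for $0\le k\le n$ and large $n$. If $k=0$ or $x<-R$, then $g_k\le0$. If $x>0$, the left side equals $1$. On $[-R,0]$, the lower bound in (3.4) with $\lambda_1>1$ gives
$$T_ng_k-g_k\ge e^{-\lambda(R+r_n)}K(\lambda_1/b_n)\ge1/n.$$
The claim follows by induction. Take $k=n$ and then let $n\to\infty$, $R\to\infty$ and $\lambda\downarrow1$. This proves (3.2).

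It remains to prove convergence on $\mathcal M$. Every triplet in $\Theta^+\cup\Theta^\infty$ has the form $(\beta,s\delta_0)$. Since $F_n(\lambda)\to0$ for $0<\lambda<1$, it satisfies $\beta\le-s/2$. Let
$$\Theta=\{(-s/2,s\delta_0):s\ge0\}.$$
If $\sup_\Theta L_\theta\varphi(0)$ is finite, then it is zero and $\varphi''(0)\le\varphi'(0)$. Hence $\Theta$ is dominating.

Choose $\lambda_n\downarrow1$ with $F_n(\lambda_n)\to\infty$. Then there are triplets $(\beta_n,\eta_n)\in\Theta_n$ with $\beta_n\le0$ whose masses $s_n=\eta_n(\mathbb R)$ satisfy $\beta_n+\lambda_ns_n/2\to\infty$. Since $0\in\Theta_n$ and $s_n\to\infty$, their multiples by $s/s_n$ lie in $\Theta_n$. These multiples converge to $(-s/2,s\delta_0)$, so $\Theta\subset\Theta^-$. Parts (ii) and (iv) of Proposition 2.5 now give convergence on $\mathcal M$, and Theorem 3.2 gives stability. ∎

**Lemma 3.5.** *In Theorem 3.1, (i) implies (ii).*

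*Proof.* If $\overline\sigma>0$, then (ii) holds with $\alpha=2$. So assume $\overline\sigma=0$. Then $\nu_n$ is carried by $[0,\infty)$. If $K$ vanished at a positive point, (3.5) would make $(\nu_n)$ tight, which contradicts (i). Hence $K>0$ on $(0,\infty)$.

Define $c_n$ by $K(1/c_n)=1/n$, and put $K_n(\lambda)=nK(\lambda/c_n)$ for $\lambda\ge0$. Each $K_n$ is convex and increasing. Convexity of $F$ gives
$$K_n(\lambda)\le\lambda^2\ \text{ for }\lambda\le1,\qquad K_n(\lambda)\ge\lambda^2\ \text{ for }\lambda\ge1. \tag{3.8}$$
In particular, $c_n\le c_{tn}\le\sqrt t\,c_n$ for integers $t\ge1$.

By Helly's theorem, every subsequence has a further one along which $K_n$ converges pointwise to some $K_\infty$ with values in $[0,\infty]$. Work along such a subsequence. For $x>0$, let
$$I_n(x)=\sup_{\lambda\ge0}(\lambda x-K_n(\lambda)),\qquad I(x)=\sup_{\lambda\ge0}(\lambda x-K_\infty(\lambda)).$$
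By (3.8), $0<I(x)<\infty$, and both suprema may be restricted to $[0,\max(1,x)]$. Since the $K_n$ are monotone, $I_n(x)\to I(x)$.

*Step 1: two-sided bounds.* Let $\overline\Phi$ be the standard normal tail. We claim that for integers $t\ge1$ and $x>0$,
$$\overline\Phi\big(\sqrt{2tI(x)}\big)\le\liminf_nH_{tn}(txc_n)\le\limsup_nH_{tn}(txc_n)\le e^{-tI(x)}. \tag{3.9}$$
The upper bound follows from (3.5). For the lower bound, consider the compact convex set
$$A_n=\Big\{\Big(\frac n{c_n}\int y\,dP,\ \frac n{c_n^2}\int y^2dP\Big):P\in\mathcal P\Big\}.$$
We have $K_n(\lambda)=\max_{(\beta,s)\in A_n}(\lambda\beta+\lambda^2s/2)$, and $\beta\le0$ on $A_n$. By the minimax theorem,
$$I_n(x)=\min_{(\beta,s)\in A_n}\ \sup_{\lambda\ge0}\big(\lambda(x-\beta)-\lambda^2s/2\big)=\min_{(\beta,s)\in A_n}\frac{(x-\beta)^2}{2s}.$$
Let $P_n$ give a minimizer $(\beta_n,s_n)$. Since $\beta_n+s_n/2\le K_n(1)=1$, we get $(x-\beta_n)^2\le4I_n(x)(1-\beta_n)$. So $\beta_n$ is bounded, and $s_n$ is bounded away from $0$ and $\infty$. The Lindeberg theorem for $tn$ classical independent steps with law $P_n$ now gives the lower bound in (3.9).

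*Step 2: the normalization.* By (3.9) with $t=1$, the laws $\nu_n$ rescaled by $c_n$ are tight along the full sequence. Each limit point is nondegenerate, and its support has left endpoint $0$. Apply the convergence of types theorem along subsequences. It shows that $b_n/c_n$ is bounded away from $0$ and $\infty$, and that $-a_n/b_n$ converges to the left endpoint of the limit in (i). We may therefore take $a_n=0$. Write $H$ for the tail of the resulting limit.

*Step 3: identification.* Pass to a further subsequence along which $b_{tn}/c_n\to d_t$ for every integer $t$. Then $0<d_t\le C\sqrt t$, so $r_t=t/d_t\to\infty$. For all but countably many $x$, the middle terms in (3.9) equal $H(r_tx)$ for every $t$. Therefore
$$-t^{-1}\log H(r_tx)\to I(x)\qquad(t\to\infty).$$

We now use [9, Section VIII.8, Lemma 3]. It states that if $V$ is monotone, $r_t\to\infty$, $w_{t+1}/w_t\to1$, and $w_tV(r_tx)$ has a finite positive limit on a dense set, then $V$ varies regularly and the limit is a constant times $x^p$, where $p$ is the index of $V$. With $V=-\log H$, we obtain $I(x)=\gamma x^p$. The exponent $p$ depends only on $H$, and $p\ge1$ because $I$ is convex.

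By Legendre duality, $K_\infty$ is the conjugate of $I$, except possibly at the endpoint of its interval of finiteness. If $p>1$, then $K_\infty(1)=1$ forces $K_\infty(\lambda)=\lambda^\alpha$ with $\alpha=p/(p-1)$. If $p=1$, then $K_\infty$ equals $0$ below $\gamma$ and $\infty$ above it, and $K_\infty(1)=1$ forces $\gamma=1$.

In both cases $K_\infty(\lambda)=\lambda^\alpha$, where $\alpha$ does not depend on the subsequence, and $\alpha\ge2$ by (3.8). So $nK(\lambda/c_n)\to\lambda^\alpha$ along the full sequence. Since $K$ is monotone, (ii) follows. ∎

*Proof of Theorem 3.2.* *Step 1: the constants.* Let $q_n(\ell)=\sup_x(H_n(x)-H_n(x+\ell))$ be the concentration function of $\nu_n$. By (2.1) and the contraction property, $q_n(\ell)$ is nonincreasing in $n$.

Fix an integer $k$. By the uniform convergence noted after Definition 2.2, $(S_{kn}-ka_n)/b_n$ converges to the $k$-fold convolution of $\mathcal N$. That law is proper, and it is nondegenerate because $q_{kn}\le q_n$. Convergence of types, applied to $\nu_{kn}$, gives
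$$b_{kn}/b_n\to c_k\in(0,\infty),\qquad(a_{kn}-ka_n)/b_n\to d_k\in\mathbb R.$$

We next show that $\liminf_n\inf_{m\ge n}b_m/b_n\ge1$. Otherwise $q_m\le q_n$ would give $q(c\ell)\le q(\ell)$ for some $c>1$ and all $\ell>0$, where $q$ is the concentration function of $1-H$. Iterating gives $q\equiv1$, which contradicts nondegeneracy.

So $c_k$ is nondecreasing and multiplicative, whence $c_k=k^\gamma$ for some $\gamma\ge0$. If $m/n\to t$, then $b_m/b_n\sim b_{jm}/b_{jn}$ for each fixed $j$. Place $jm$ between nearby multiples of $n$ and let $j\to\infty$. This gives $b_m/b_n\to t^\gamma$.

By Lemma 2.1, $\nu_n$ rescaled by $n$ converges to $\delta_0$. Hence $a_n$ and $b_n$ are $o(n)$, and $\gamma=1/\alpha\le1$. If $\gamma<1$, then
$$\frac{a_n}{b_n}=-\sum_{j\ge0}\frac{a_{2^{j+1}n}-2a_{2^jn}}{2^{j+1}b_n}\longrightarrow-\frac{d_2}2\sum_{j\ge0}2^{j(\gamma-1)}$$
by dominated convergence. From now on $\alpha>1$ and $a_n=0$.

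*Step 2: stability.* Since $b_k\le Cb_n$ for $k\le tn$, properness gives (2.4). By regular variation,
$$T_n^{k_n}\psi\to Q_t\psi\quad\text{uniformly, whenever }k_n/n\to t>0. \tag{3.10}$$
Hence $Q_sQ_t=Q_{s+t}$.

*Step 3: the representation.* Work along any settled subsequence, and put $\Theta=\Theta^\pm$. Let $\rho=\lim\theta_n/|\theta_n|\in\Theta^\infty$ and $r>0$. By (2.3), the integers $k_n=\lfloor rn/|\theta_n|\rfloor$ tend to infinity, and they are $o(n)$. Apply Proposition 2.5(i) and (3.10) to $T_n^{k_n}T_n^{\lfloor nt\rfloor}\psi$. This gives
$$\Pi_r^\rho Q_t\psi\le Q_t\psi\qquad(r,t>0,\ \rho\in\Theta^\infty). \tag{3.11}$$

Suppose that $\Theta$ is empty. Take a nonconstant $\psi\in\mathcal M$, and let $\varphi\in\mathcal D$ be the convolution of $Q_1\psi$ with a Gaussian density. By (3.11), $L_\rho\varphi\le0$ for all $\rho\in\Theta^\infty$. Proposition 2.5(iii) then applies to $v(t,x)=\varphi(x-ct)$ for every $c$, and gives $Q_1\varphi\le\varphi(\cdot-c)$. So $Q_1\varphi\equiv\inf\varphi$, which contradicts properness.

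Thus $\Theta$ contains some $\theta_0$. Convexity of the sets $\Theta_n$ gives $\theta_0+c\rho\in\Theta$ for all $c>0$ and $\rho\in\Theta^\infty$. So $\Theta$ is dominating. By parts (ii) and (iv) of Proposition 2.5,
$$Q_s\psi-\omega(t-s)\le N_t^\Theta\psi\le Q_t\psi\qquad(0<s<t).$$
Letting $s\uparrow t$ gives $Q_t=N_t^\Theta$.

Finally, enlarge $\Theta$ to the set of all $\theta$ such that $\Pi_t^\theta\le Q_t$ on $\mathcal M$ for every $t>0$. This does not change the envelope, because $Q$ is a monotone semigroup. The enlarged set is invariant, because $Q$ is self-similar. ∎

*Proof of Theorem 3.3.* Write $G_n\varphi=n(T_n\varphi-\varphi)(0)$. Condition (a) implies (2.4), because $b_k\le Cb_n$ for $k\le tn$. We will use the following consequence of Proposition 2.5(v), applied to near-maximizers in (2.3). If the hypothesis of that part holds, then along any settled subsequence with limit set $\Theta$,
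$$G_n\varphi\to g(\varphi):=\sup_{\theta\in\Theta}L_\theta\varphi(0)<\infty,\qquad\varphi\in\mathcal D. \tag{3.12}$$

*Necessity.* Condition (a) is part of properness. Steps 2 and 3 of the previous proof did not use nondegeneracy, so they apply along any settled subsequence. Since $\alpha<\infty$ and $\mathcal N$ is proper, $Q_t\psi\to\psi$ uniformly as $t\downarrow0$. Then (3.11) gives $\Pi_r^\rho\psi\le\psi$, and so $L_\rho\varphi\le0$ on $\mathcal D$. Hence (3.12) holds, and $g$ is finite because $\Theta$ is nonempty.

To obtain (b), it suffices to show that $g(\varphi)=\lim_{t\downarrow0}t^{-1}(Q_t\varphi(0)-\varphi(0))$, since the right side does not depend on the subsequence. The lower limit is at least $g(\varphi)$, because $Q_t\ge\Pi_t^\theta$ for $\theta\in\Theta$.

For the upper limit, take a smooth $\zeta$ with $\zeta(0)=0$, $\zeta>0$ elsewhere, and $\zeta=1$ outside $(-1,1)$. For small $|\varepsilon|$, the function $\varphi_\varepsilon=\varphi+\varepsilon\zeta$ lies in $\mathcal D$. Fix such an $\varepsilon>0$ and put $\gamma=g(\varphi_\varepsilon)+\varepsilon$. By Proposition 2.5(v) and compactness, there is $r>0$ such that
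$$T_n\varphi_\varepsilon\le\varphi_\varepsilon+\gamma/n\quad\text{on }[-r,r]$$
for large $n$. Outside this interval, $\varphi_\varepsilon\ge\varphi+3\delta$ for some $\delta>0$.

Take $t$ so small that $|\gamma|t\le\delta$ and $\|Q_s\varphi-\varphi\|_\infty\le\delta/2$ for $s\le2t$. By (3.10), for large $n$ and all $k\le tn$,
$$T_n^k\varphi\le T_n^{k+\lfloor tn\rfloor}\varphi+\delta\le\varphi+2\delta.$$
Induction on $k$ now gives $T_n^k\varphi\le\varphi_\varepsilon+\gamma k/n$ on all of $\mathbb R$. Hence $Q_t\varphi(0)\le\varphi(0)+\gamma t$ for all small $t$. The map $\varepsilon\mapsto g(\varphi_\varepsilon)$ is convex and finite near $0$, so it is continuous there. Letting $\varepsilon\downarrow0$ proves the claim.

*Sufficiency.* By (b), $G_n\varphi$ is bounded above, so $L_\rho\varphi(0)\le0$ for all $\rho\in\Theta^\infty$ and $\varphi\in\mathcal D$. By (3.12), the limit set $\Theta$ of any settled subsequence satisfies $\sup_\Theta L_\theta\varphi(0)=G\varphi$. So $\Theta$ is nonempty, hence admissible, and it is dominating for the *full* sequence.

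Given $\psi\in\mathcal M$, choose a settled subsequence along which $\mathcal E[\psi(S_n/b_n)]$ tends to its lower limit. Parts (ii) and (iv) of Proposition 2.5 give
$$\limsup_n\mathcal E[\psi(S_n/b_n)]\le N_1^\Theta\psi(0)\le\liminf_n\mathcal E[\psi(S_n/b_n)].$$
So the limit $\mathcal N$ exists, and $H(+\infty)=0$ by (a).

By Proposition 2.5(v), there are $\theta_m\in\Theta_m$ with $\sup_m|\theta_m|<\infty$. Let $\chi\in\mathcal M$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Then $T_m\chi\ge\chi-C/m$. Taking $m=jn$ and iterating $n$ times gives $H_n(-b_{jn})\ge1-C/j$. Since $b_{jn}/b_n\to j^{1/\alpha}$, we obtain $H(-\infty)=1$.

If two sequences of sums have the same $G$, then a limit set $\Theta$ for either one is admissible and dominating for the other. By Proposition 2.5(iv), each limit law is at most the other. So $G$ determines $\mathcal N$.

*Condition (3.3).* Fix $R>0$ and choose $\varphi\in\mathcal D$ with $\varphi(y)=e^y$ for $y\le R$. By (b), $\mathcal E[e^{\min(Y/b_n,R)}]\le1+C_R/n$. Let $p_n=\sup_PP((Rb_n,\infty))$. Induction gives
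$$T_n^k\mathbf 1_{(0,\infty)}(x)\le(1+C_R/n)^ke^x+kp_n.$$
So $H_n(b_nx)\le e^{C_R-x}+np_n$, and (a) follows from (3.3). ∎

*Proof of Corollary 3.4.* The upper bound holds because $\psi\le\hat\psi$. For the lower bound, fix $M>0$ and let $k=\lceil Mb_n/|\underline m|\rceil=o(n)$. The convergence in Lemma 2.1 is uniform over bounded equi-Lipschitz families, by the Arzelà–Ascoli theorem and the bound $\mathcal E[|S_k|]\le Ck$. Hence, uniformly on $\mathbb R$,
$$T_n^k\psi\to\psi_M:=\max_{-M\le y\le0}\psi(\cdot+y),\qquad T_n^k\varphi\to\varphi\ \text{ for }\varphi\in\mathcal M.$$

Let $\chi\in\mathcal M$ be as in the previous proof, let $c=\sup\psi-\inf\psi$, and fix $R,\varepsilon>0$. Put $\varphi_R=\hat\psi$ if $\psi$ has a limit at $-\infty$, and $\varphi_R=\hat\psi-c(1-\chi(\cdot+R))$ otherwise. Since $\psi_M\uparrow\hat\psi$ locally uniformly, for large $M$ we have
$$\varphi_R\le\psi_M+\varepsilon+c\chi(\cdot-R).$$
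Consequently $T_n^k\varphi_R\le T_n^k\psi+cT_n^k\chi(\cdot-R)+\varepsilon+o(1)$. Applying $T_n^{n-k}$ gives
$$\mathcal N[\varphi_R]\le\liminf_n\mathcal E[\psi(S_n/b_n)]+c\,\mathcal N[\chi(\cdot-R)]+\varepsilon.$$
Letting $R\to\infty$ and $\varepsilon\to0$ proves the first assertion.

If $Y$ is bounded below, no triplet in a limit set $\Theta$ charges $-\infty$. Monotone convergence in the definition of $N_1^\Theta$ then gives $\mathcal N[\varphi_R]\uparrow\mathcal N[\hat\psi]$, which proves the second assertion. ∎

## 4. Examples

**Example 4.1.** Every index $\alpha\in(2,\infty]$ occurs for bounded summands.

Fix $k>2$. Let $\mathcal P$ consist of the laws of $\xi-|\xi|^k$, where $|\xi|\le1$ and $\mathbb E\xi=0$. For such a variable $|Y^2-\xi^2|\le3|\xi|^k$. Jensen's inequality and the choice $\xi=\pm\sqrt s$ then give, as $\lambda\downarrow0$,
$$F(\lambda)\sim\max_{s\ge0}\big(\tfrac12\lambda s-s^{k/2}\big)=\big(\tfrac k2-1\big)(\lambda/k)^{k/(k-2)}.$$
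Thus $\alpha=(2k-2)/(k-2)$, which takes every value in $(2,\infty)$. For $k=4$ we have $K(\lambda)\sim\lambda^3/16$. The conjugate of $\lambda_+^3/16$ is $8(z/3)^{3/2}$ for $z\ge0$, and (1.3) follows.

For $\alpha=\infty$, put $g(s)=\max_{0<\lambda\le1/2}(\lambda s/2-e^{-1/\lambda})$ for $s>0$, and $g(0)=0$. Let $\mathcal P$ be the closed convex hull of the laws on $\{\pm\sqrt s\}$ with mean $-g(s)$, for $0\le s\le1$. By Legendre duality, $F(\lambda)=e^{-1/\lambda}$ for small $\lambda>0$. Hence $b_n\sim\log n$ and $H_n(x\log n)\to e^{-x}$ for $x\ge0$.

**Example 4.2.** For finite $\alpha$, a Lindeberg condition can replace boundedness.

Suppose that $Y^2$ is uniformly integrable over $\mathcal P$, that (ii) of Theorem 3.1 holds with $\alpha<\infty$, and that $K(1/b_n)=1/n$. Assume that for every $\varepsilon>0$,
$$nb_n^{-2}\sup_{P\in\mathcal P}\int_{|y|>\varepsilon b_n}y^2\,dP\to0.$$
This holds if $\overline\sigma>0$, or if $\mathcal E[|Y|^q]<\infty$ for some $q>\alpha$. Taylor's formula gives (3.6) on $\mathcal D$, and (3.3) holds as well. Since $G$ determines the limit, (3.2) remains valid. In particular, if $\overline\sigma>0$, then $H_n(x\sqrt n)$ converges to the tail of the two-piece normal law with right and left scales $\overline\sigma$ and $\underline\sigma$.

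**Example 4.3.** The stable limit theorem of [2] holds without (1.1).

Let $1<\alpha<2$. Let $\mathcal P$ be the closed convex hull of laws $P_j$, where $j$ ranges over a compact metric space. Suppose that the means $m_j$ are continuous in $j$ and have maximum $0$. Suppose also that
$$x^\alpha P_j(\pm y>x)\to k_\pm(j)/\alpha\qquad(x\to\infty)$$
uniformly in $j$, with $k_\pm$ continuous. Take $b_n=n^{1/\alpha}$. Integration by parts and dominated convergence give, uniformly in $j$,
$$n\int\big(\varphi(y/b_n)-\varphi(0)\big)dP_j=n^{1-1/\alpha}m_j\varphi'(0)+\ell_j(\varphi)+o(1),$$
where
$$\ell_j(\varphi)=\int\big(\varphi(z)-\varphi(0)-z\varphi'(0)\big)\frac{k_+(j)\mathbf 1_{z>0}+k_-(j)\mathbf 1_{z<0}}{|z|^{1+\alpha}}\,dz.$$
Since $\varphi'(0)>0$ on $\mathcal D$, the supremum over $j$ converges to $G\varphi=\max_{m_j=0}\ell_j(\varphi)$. Condition (3.3) holds, so Theorem 3.3 applies. The limit is the same as for the subfamily with mean zero. When that subfamily is as in [2, Example 4.2], the limit agrees on $\mathcal M$ with the nonlinear stable law obtained there.

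**Example 4.4.** Without a moment condition, there are further stable laws of every finite index $\alpha>1$.

Fix $0<w<1/2$, and let $\mathcal P$ be the closed convex hull of
$$(1-c^{-\alpha})\delta_0+c^{-\alpha}\big(w\delta_c+(1-w)\delta_{-c}\big),\qquad c\ge1.$$
With $b_n=n^{1/\alpha}$, condition (3.3) holds and
$$G\varphi=\sup_{c>0}c^{-\alpha}\big(w\varphi(c)+(1-w)\varphi(-c)-\varphi(0)\big).$$
This is finite on $\mathcal D$, because the bracket is negative for small $c$. The limit is therefore $\alpha$-stable. Using a single jump size gives $H(x)\ge wc^{-\alpha}e^{-c^{-\alpha}}$ for $c>x>0$. So the limit has a polynomial tail and is not one of the laws in Theorem 3.1.

## Appendix A. Background on Lévy triplets

**Lemma A.1.** *Let $k_n\to\infty$, and let $W_n$ be a sum of $k_n$ classical independent variables with law $\pi_n$. Suppose that $\big(k_n\int h\,d\pi_n,\ k_nh^2\pi_n\big)\to\theta=(\beta,\eta)$. If $\eta(\{+\infty\})>0$, then $W_n$ is not tight from above. Otherwise $W_n$ converges in law on $[-\infty,\infty)$ to $\xi_1^\theta$.*

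*Proof.* Let $R_n\to\infty$ slowly enough. The numbers of summands above $R_n$ and below $-R_n$ then converge to independent Poisson variables with means $\eta(\{+\infty\})$ and $\eta(\{-\infty\})$.

Condition on these numbers. By the classical convergence criterion for infinitesimal arrays [10], the sum of the other terms converges to the infinitely divisible law with triplet $\big(\beta-\eta(\{+\infty\})+\eta(\{-\infty\}),\ \eta|_{\mathbb R}\big)$. Both assertions follow. ∎

**Lemma A.2.** *Let $\varphi\in\mathcal D$, and let $\Gamma$ be smooth with $\Gamma'>0>\Gamma''$ on the closure of the range of $\varphi$. Then $L_\theta(\Gamma\circ\varphi)\le\Gamma'(\varphi)L_\theta\varphi$. If $\theta\ne0$ and $L_\theta\varphi(x)\le0$, then $L_\theta(\Gamma\circ\varphi)(x)<0$.*

*Proof.* The difference $L_\theta(\Gamma\circ\varphi)(x)-\Gamma'(\varphi(x))L_\theta\varphi(x)$ is the $\eta$-integral of
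$$\frac{\Gamma(\varphi(x+y))-\Gamma(\varphi(x))-\Gamma'(\varphi(x))\big(\varphi(x+y)-\varphi(x)\big)}{h(y)^2}.$$
This is strictly negative on $[-\infty,\infty]$, including at $y=0$, where it equals $\Gamma''(\varphi(x))\varphi'(x)^2/2$. So the inequality holds, and it is strict if $\eta\ne0$. If $\eta=0$, then $\beta\ne0$ and $\beta\varphi'(x)\le0$. Hence $\beta<0$, and the last assertion again follows. ∎

The integrand defining $L_\theta\varphi(x)$ is jointly continuous in $(x,y)\in\mathbb R\times[-\infty,\infty]$. Therefore $L_\theta\varphi(x)$ is jointly continuous in $(\theta,x)$. For a function $v$ as in Proposition 2.5(iii), $L_\theta v(t,x)$ is likewise jointly continuous in $(\theta,t,x)$.

**Lemma A.3.** *If $\Theta$ is admissible, then $N^\Theta$ is a semigroup of monotone sublinear operators on $\mathcal M$, and $N_t^\Theta\psi(x)$ is lower semicontinuous in $t$.*

*Proof.* The functions $J_{t_1}\cdots J_{t_j}\psi$ have the same Lipschitz bound as $\psi$. They increase when the partition is refined or $\Theta'$ is enlarged. So $N_t^\Theta\psi$ is the increasing limit of a sequence of them. By admissibility, this also holds at $-\infty$.

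Monotone convergence now gives $N_s^\Theta N_t^\Theta\le N_{s+t}^\Theta$. Refining a partition of $s+t$ so that it contains $s$ gives the reverse inequality. Finally, each composition is continuous in $t$ when the proportions $t_i/t$ are fixed, so the supremum is lower semicontinuous. ∎

## Appendix B. Proof of Proposition 2.5

*Part (i).* Let $P_n\in\mathcal P$ correspond to $\theta_n$, and use it at every step. By (2.4) and Lemma A.1, $\theta$ does not charge $+\infty$, and $\liminf T_n^{k_n}\psi\ge\Pi_1^\theta\psi$ pointwise. Both sides are nondecreasing. The right side is continuous and bounded with infimum $\inf\psi$, while $T_n^{k_n}\psi\ge\inf\psi$. So the bound is uniform.

*Part (ii).* By (i), $T_n^{k_n}\psi\ge J_s\psi-o(1)$ uniformly whenever $\Theta'\subset\Theta^-$ is finite and $k_n/n\to s>0$. Iterating over a partition and taking the supremum gives the inequality. Admissibility then follows from (2.4).

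*Part (iii).* Let $M=\sup|v|$, take $\varepsilon>0$ with $2\varepsilon M<1$, and put
$$w=v-\varepsilon v^2+\varepsilon(M^2+1+t).$$
Then $w\ge v+\varepsilon$. By Lemma A.2,
$$L_\theta w\le\partial_tw-\varepsilon\quad(\theta\in\Theta^+),\qquad L_\rho w<0\quad(\rho\in\Theta^\infty). \tag{B.1}$$

There is $R$ such that $T_n^k\psi(x)\le w(k/n,x)$ for $|x|>R$, $k\le ns$ and large $n$. On the right, this holds because $w\ge\sup\psi$ there. On the left, it holds because (2.4) gives $T_n^k\psi\le\inf\psi+\varepsilon$.

We claim that for large $n$,
$$L_\theta w\le\partial_tw-\varepsilon/2\quad\text{on }[0,s]\times[-R,R],\ \text{ for all }\theta\in\Theta_n.$$
Otherwise the inequality fails at some $(\theta_n,t_n,x_n)$ along a subsequence on which $(t_n,x_n)$ converges. If $|\theta_n|$ has a bounded subsequence, a cluster point contradicts the first inequality in (B.1). If $|\theta_n|\to\infty$, dividing by $|\theta_n|$ and passing to a limit contradicts the second.

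By the claim, (2.3) and Taylor's formula in $t$, we have $T_nw(k/n,\cdot)\le w((k+1)/n,\cdot)$ on $[-R,R]$ for large $n$. Induction gives $T_n^k\psi\le w(k/n,\cdot)$ on $\mathbb R$ for all $k\le ns$. Let $n\to\infty$ and then $\varepsilon\to0$.

*Part (iv).* Write $N=N^\Theta$, fix $\theta_0\in\Theta$, and put
$$\omega(r)=\sup_{r'\le r}\|\Pi_{r'}^{\theta_0}\psi-\psi\|_\infty.$$
Then $\omega(0+)=0$. Since $N_t\psi\ge N_r\Pi_{t-r}^{\theta_0}\psi$, we have
$$N_r\psi\le N_t\psi+\omega(t-r),\qquad r\le t. \tag{B.2}$$

Let $\chi\in\mathcal M$ equal $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. Put $\varphi=\psi+c\chi(\cdot-R)$. We choose $c$, independently of $R$, so large that $\Pi_r^{\theta_0}\varphi(+\infty)\ge\sup\psi+1$ for all $r\le t$.

For $0<\delta<t-s$, let $\zeta$ be a smooth probability density supported in $(0,\delta)$, and let $\phi$ be the centred Gaussian density with variance $\delta$. Define
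$$v(r,x)=\iint N_{r+r'}\varphi(x+x')\,\zeta(r')\phi(x')\,dr'\,dx'.$$
On $[0,s]\times\mathbb R$, this function is smooth and bounded with bounded derivatives. It satisfies $v(r,-\infty)=\inf\psi$, $v(r,+\infty)>\sup\psi$ and $\partial_xv>0$.

For $\theta\in\Theta$, Lemma A.3 gives $N_{r+r''}\varphi\ge\Pi_{r''}^\theta N_r\varphi$. Averaging preserves this linear inequality, so $\partial_tv\ge L_\theta v$. Since $\Theta$ is dominating and $v(r,x+\cdot)\in\mathcal D$, the differential inequalities in (iii) hold. Also $v(0,\cdot)\ge\psi-\varepsilon_\delta$, where $\varepsilon_\delta=\omega(\delta)+\operatorname{Lip}(\psi)\sqrt\delta$. Part (iii), applied to $v+\varepsilon_\delta$, yields
$$\limsup_nT_n^{\lfloor ns\rfloor}\psi\le v(s,\cdot)+\varepsilon_\delta.$$

For $r\in[s,t]$, sublinearity and (B.2) give
$$N_r\varphi(x)\le N_t\psi(x)+\omega(t-s)+c\sup_{r'\le t}N_{r'}\chi(x-R).$$
Let $\delta\to0$ and then $R\to\infty$. The last term vanishes by admissibility, which proves the first assertion.

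For the second, take $t=1$ and $s<1$, and let $\gamma$ be the index of $b_n$. The integers $m=\lfloor ns\rfloor$ take every positive value, and $b_m/b_n\to s^\gamma$. Hence
$$\limsup_m\mathcal E[\psi(S_m/b_m)]\le N_1\psi(0)+\omega(1-s)+\|\psi(s^\gamma\,\cdot)-\psi\|_\infty.$$
Let $s\uparrow1$.

*Part (v).* Suppose that $|\theta_n|\to\infty$ along a subsequence. Dividing by $|\theta_n|$ and passing to a limit gives $\rho\in\Theta^\infty$ with $L_\rho\varphi(0)\ge0$. But $e^\varphi\in\mathcal D$, so $L_\rho e^\varphi(0)\le0$ by hypothesis. Lemma A.2 with $\Gamma=\log$ then gives $L_\rho\varphi(0)<0$, a contradiction. ∎
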